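# Hidden Crossings and the Crossing Numbers of Generalized Petersen Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The crossing numbers of the generalized Petersen graphs $GP(n,k)$ have been studied since 1981. They are known for $k\le 3$, but for large $k$ the published bounds differ by a factor of about five, even when $n$ is much larger than $k$. We close this gap by showing that $\operatorname{cr}(GP(n,k))=(2-\Theta(1/k))\,n+O(k^2)$, with absolute implied constants. Our approach adds up the crossings forced in small windows of the graph, and then recovers the crossings that a drawing manages to hide elsewhere. It also gives the explicit bound $\operatorname{cr}(GP(n,k))\ge n$ for $k\ge7$ and $n\ge 6k+7$, and the exact value $\operatorname{cr}(GP(n,4))=2\lceil n/4\rceil$ for all even $n\ge32$. No computer calculations are used.

## 1 Introduction

We begin with the graphs to be studied. For $n>2k$, the generalized Petersen graph $GP(n,k)$ has vertices $u_i,v_i$ for $i\in\mathbb Z_n$. Its edges are the *rim edges* $u_iu_{i+1}$, the *spokes* $u_iv_i$, and the *inner edges* $v_iv_{i+k}$. Each of these three edges has *index* $i$. Throughout, $h$ denotes the remainder of $n$ on division by $k$.

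In a *drawing* of a graph, vertices are distinct points of the plane, and edges are simple curves that avoid all vertices other than their ends. Edges meet in finitely many points, every common interior point is a proper crossing, and no three edges cross at one point. The *crossing number* $\operatorname{cr}(G)$ is the least number of crossings in a drawing of $G$.

Exoo, Harary and Kabell [6] began the study of $\operatorname{cr}(GP(n,k))$ and settled the case $k=2$. Fiorini [7] took up $k=3$, which was completed by Richter and Salazar [14] in 2002. For $k\ge4$, exact values are known for small $n$ and for some families in which $k$ grows with $n$; see the survey [4]. Lin et al. [11] computed many small values and conjectured that $\operatorname{cr}(GP(4m+2,4))=2m+2$ for $m\ge3$.

For fixed $k$, the limit
$$c_k=\lim_{n\to\infty}\frac{\operatorname{cr}(GP(n,k))}{n}$$
exists by the theory of tiles of Pinontoan and Richter [13], who also gave bounds on it; see also Dvořák and Mohar [5]. Salazar [16] proved that $\frac25(1-\frac4k)\le c_k\le 2-\frac2k$ for $k\ge5$. To our knowledge, the behaviour of $c_k$ for large $k$ has remained open since then.

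The difficulty lies in the lower bound. Our starting point is the method of Asiri et al. [1] for Cartesian products with paths. They divide the possible crossings into *bands*, use a small subgraph to show that each band contains a certain number of crossings (its *force*), and add the forces. When a band falls short, they show that the missing crossing hides in a neighbouring band. Their forces are found by computer for one fixed graph at a time, and only one crossing may hide.

In this paper we adapt that method to a family of unbounded width. Our bands overlap with bounded multiplicity, and we allow arbitrarily many crossings to hide, at any distance. The main result, Theorem 10, implies that there is an absolute constant $C$ with
$$2-\frac Ck\le c_k\le 2-\frac6k\qquad\text{for all }k\ge4 .$$
In particular, $c_k\to2$. We also show that $c_4=1/2$, and prove the conjecture of Lin et al. for $m\ge8$.

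Three other ideas have earlier sources. Counting a second crossing between two closed curves is standard for products of cycles [15, 8]. The averaging over two shapes in Lemma 3 was suggested by Bokal's use of two bundles in the zip product [2]. The harmonic sum in Lemma 7 is in the spirit of the work of Pach, Rubin and Tardos on touching curves [12]. Their theorem compares touchings with all intersections, whereas we need a bound that leaves out the crossings we have already counted.

Section 2 introduces windows and their bands. Section 3 derives the lower bounds, first by adding forces and then by recovering hidden crossings. Section 4 gives the drawings, Section 5 combines the bounds, and Section 6 lists what remains open.

## 2 Windows and bands

We rely on three classical facts.

**Fact 1.**

(a) In any drawing, two vertex-disjoint cycles cross an even number of times.

(b) In any drawing of a subdivision of $K_{3,3}$, some two branch paths with no common end cross (Hanani [9], Tutte [17]).

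(c) Every finite graph has an independent set of size at least $\sum_v 1/(1+\deg v)$ (Caro [3], Wei [18]).

The *woven grid* has two vertices $u(x,y)$ and $v(x,y)$ for every *site* $(x,y)\in\mathbb Z^2$. Its edges and their *positions* are as follows.

| type | edge | position |
|---|---|---|
| rim edge | $u(x,y)\,u(x+1,y)$ | $(x+\frac12,\,y)$ |
| spoke | $u(x,y)\,v(x,y)$ | $(x,\,y)$ |
| inner edge | $v(x,y)\,v(x,y+1)$ | $(x,\,y+\frac12)$ |

*Row* $y$ consists of the rim edges and spokes with second coordinate $y$. *Column* $x$ consists of the inner edges and spokes with first coordinate $x$. Sending the site $(x,y)$ to the index $x+ky$ maps the woven grid onto $GP(n,k)$ and preserves the three types of edge.

Let $\sigma=\{s_1<s_2<s_3\}$ be a triple of integers, and let $\xi\in\frac12\mathbb Z$. The *leg* of $\xi$ in $\sigma$ is

- $\xi$ itself, if $\xi\in\sigma$;
- $s_1$, if $\xi$ is not an integer and $s_1<\xi<s_2$;
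- $s_3$, if $\xi$ is not an integer and $s_2<\xi<s_3$.

Otherwise the leg is undefined. We say that $\sigma$ *separates* $\xi$ and $\xi'$ if their legs are both defined and are different.

For triples $\sigma$ and $\tau$, the *window* $\Omega(\sigma,\tau)$ is formed by the edges whose first coordinate has a leg in $\sigma$ and whose second coordinate has a leg in $\tau$. Its *band* is the set of pairs of its edges whose first coordinates are separated by $\sigma$ and whose second coordinates are separated by $\tau$. Every band has force at least one.

**Lemma 2.** *In every drawing of a window, some pair of edges from its band crosses.*

*Proof.* Let $s_2$ and $t_2$ be the middle elements of $\sigma$ and $\tau$. For $s\in\sigma$ and $t\in\tau$, the edges with legs $s$ and $t$ form a path. It starts at $u(s_2,t)$, follows row $t$ to $u(s,t)$, takes the spoke, and follows column $s$ to $v(s,t_2)$.

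These nine paths form a subdivision of $K_{3,3}$. Two of them have no common end exactly when they differ in both $s$ and $t$. Now apply Fact 1(b). ∎

## 3 Using windows to bound crossing numbers

To add forces, we must know how many bands can contain the same crossing. This question splits into two one-dimensional ones. Let $\mathcal T$ be the family of all integer translates of $\{0,1,3\}$ and $\{0,2,3\}$.

**Lemma 3.** *Any two numbers $\xi,\xi'\in\frac12\mathbb Z$ are separated by*

(a) *at most two of the four triples contained in $\{0,1,2,3\}$;*

(b) *at most two triples of $\mathcal T$.*

*Proof.* (a) Two distinct integers lie together in at most two of the triples.

Suppose that only $\xi$ is an integer. A separating triple consists of $\xi$, another element on the same side of $\xi'$, and an element on the other side. If $p$ of the four elements lie on the other side, there are at most $p(3-p)\le2$ choices.

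If neither number is an integer, a separating triple has one element in each of the three intervals that they determine. The number of choices is a product of three non-negative integers with sum four, so it is at most two.

(b) In each of the two shapes, the differences $1,2,3$ occur once each. This settles the case of two integers.

If $\xi<\xi'$ are both non-integers, separation means $s_1<\xi<s_2<\xi'<s_3$. Each shape then realizes each of the differences $1,2$ once.

In the remaining case we may assume, by reflection, that $\xi$ is the integer and $\xi<\xi'$. Separation means that $\xi\in\{s_1,s_2\}$ and $s_2<\xi'<s_3$. The shape $\{0,1,3\}$ realizes the differences $\frac12,\frac32,\frac32,\frac52$, and the shape $\{0,2,3\}$ realizes $\frac12,\frac52$. No difference occurs more than twice. ∎

Lemmas 2 and 3 already give explicit bounds.

**Theorem 4.**

(a) *If $k\ge7$ and $n\ge6k+7$, then $\operatorname{cr}(GP(n,k))\ge n$.*

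(b) *If $n\ge31$, then $\operatorname{cr}(GP(n,4))\ge n/2$. In a drawing with exactly $n/2$ crossings, no rim edge is crossed.*

*Proof.* (a) The hypotheses imply that $x+ky\equiv0\pmod n$ has no non-zero solution with $|x|,|y|\le6$. For $i\in\mathbb Z_n$ and $\sigma,\tau\in\{\{0,1,3\},\{0,2,3\}\}$, the map $(x,y)\mapsto i+x+ky$ therefore embeds $\Omega(\sigma,\tau)$ in $GP(n,k)$. This gives $4n$ windows.

Let $e$ and $f$ be crossing edges, and fix a preimage $\tilde e$ of $e$ in the woven grid. Each of our windows that contains $e$ lifts to a window that contains $\tilde e$ and has both triples in $\mathcal T$. A preimage of $f$ in such a window is within distance $3$ of $\tilde e$ in each coordinate. By the first sentence of the proof, at most one preimage of $f$ is this close.

By Lemma 3(b), the crossing thus lies in at most $2\cdot2$ of the bands. By Lemma 2, there are at least $4n/4$ crossings.

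(b) For $i\in\mathbb Z_n$, a triple $\sigma\subset\{0,1,2,3\}$ and $\tau\in\{\{0,1,3\},\{0,2,3\}\}$, embed $\Omega(\sigma,\tau)$ by $(x,y)\mapsto i+x+4y$. This gives $8n$ windows, each using only the indices $i,\dots,i+15$.

Let $e$ and $f$ be crossing edges, and fix an integer representing the index of $e$. For every window containing $e$, this determines an integer representing $i$. Since $n\ge31$, at most one representative of the index of $f$ is within distance $15$ of that of $e$.

Divide the windows containing $e$ into four classes according to the integer $i$ modulo $4$. The windows of one class lie in a common woven grid with four columns, in which $e$ and $f$ have fixed positions. By Lemma 3, at most $2\cdot2$ bands of the class contain the crossing. Hence

$$\text{every crossing lies in at most 16 of the } 8n \text{ bands.}\tag{1}$$

A rim edge lies in no window of one of the four classes, since for that class it leads from the last column back to the first. A crossing on a rim edge therefore lies in at most $12$ bands. Both claims follow from Lemma 2. ∎

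The woven grid can be drawn with one crossing per site, so adding its forces cannot give more than this. To reach two crossings per site, we must use the fact that in $GP(n,k)$ the rows and columns close up.

### 3.1 Hidden crossings

Suppose that a row and a column extend to disjoint cycles. If they cross at all, then these cycles cross at least twice. A drawing can avoid both crossings by keeping the row and the column apart. We now show that, apart from a small error term, the missing crossings reappear elsewhere.

Let $K\ge4$ and $M\ge1$. Let $W$ be the part of the woven grid on the sites $(a,j)$ with $1\le a\le K$ and $0\le j<M$, and fix a drawing of $W$.

**Definition 5.** A site $(a,j)$ is *open* if no rim edge of row $j$ crosses an inner edge of column $a$. Let $T$ be the number of open sites. We count three disjoint kinds of crossing.

- $B$ counts crossings between a rim edge and an inner edge.
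- $Y$ counts crossings between edges of two different columns. Of these, $Y_{ab}$ are between columns $a$ and $b$.
- $Z$ counts crossings between edges of two different rows in which at least one edge is a rim edge.

For $a<b$, let $\mu_j(a,b)$ be the number of crossings counted by $Z$ that involve row $j$, and in which at least one of the two edges has first coordinate in $[a,b]$. That edge need not be the one in row $j$.

**Lemma 6.** *Let $a<b$ and $c\notin[a,b]$ be columns. Let $J$ be the set of rows $j$ such that $(a,j)$ and $(b,j)$ are open, and no inner edge of column $c$ crosses a rim edge of row $j$ between $a$ and $b$. Then*
$$\sum_{j\in J}\frac1{1+\mu_j(a,b)}\le 2+3\,(Y_{ab}+Y_{ac}+Y_{bc}).$$

*Proof.* Join two rows of $J$ if there is a crossing between them that is counted by $Z$ and has an edge with first coordinate in $[a,b]$. In this graph, row $j$ has degree at most $\mu_j(a,b)$. By Fact 1(c), there is an independent set $I\subseteq J$ whose size is at least the sum in the statement.

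Let $\sigma=\{a,b,c\}$, and let $\tau$ consist of three consecutive elements of $I$. By Lemma 2, some pair $e,f$ in the band of $\Omega(\sigma,\tau)$ crosses. Since $c\notin[a,b]$, every number whose leg in $\sigma$ is $a$ or $b$ lies in $[a,b]$. The edges $e$ and $f$ have different legs in $\sigma$, so at least one of them has first coordinate in $[a,b]$.

We claim that neither edge is a rim edge. Suppose that $e$ is a rim edge, in row $j\in I$. There are three cases.

- If $f$ is a rim edge or a spoke, it lies in a different row of $I$. The two rows are then joined, contrary to the independence of $I$.
- If $f$ is an inner edge of column $a$ or $b$, then $(a,j)$ or $(b,j)$ is not open, contrary to $j\in J$.
- If $f$ is an inner edge of column $c$, then $e$ lies between $a$ and $b$, again contrary to $j\in J$.

So the crossing is counted by $Y_{ab}+Y_{ac}+Y_{bc}$. There are at least $|I|-2$ choices for $\tau$, and each edge lies in at most three of the resulting windows. The inequality follows. ∎

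We now apply Lemma 6 to pairs of open sites at many distances from each other. Each distance contributes little, but the contributions form a harmonic series.

**Lemma 7.** *There is an absolute constant $C_0$ such that every drawing of $W$ satisfies*
$$Y+Z\ \ge\ 2T-C_0\left(M+\frac BK+K\sqrt M\right).$$

*Proof.* Put $\Lambda=\min\{\sqrt M,K/4\}$. We divide the open sites of each row $j$ into *blocks* of consecutive open sites, so that any two sites $a<b$ of a block satisfy the following conditions:

1. $b-a\le\Lambda$;
2. the rim edges of row $j$ between $a$ and $b$ have at most $K/4$ crossings with inner edges.

We do this greedily from left to right, starting a new block only when necessary. The rim path between the first sites of two successive blocks then violates one of the conditions, and these paths are edge-disjoint. Hence the total number $\beta$ of blocks satisfies
$$\beta\le M+\frac{MK}{\Lambda}+\frac{4B}K\le 5M+K\sqrt M+\frac{4B}{K}.\tag{2}$$

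Let $S$ be the sum of $1/(1+\mu_j(a,b))$ over all $j$ and all $a<b$ in a common block of row $j$. We estimate $S$ in two ways.

*Upper estimate.* Add the inequality of Lemma 6 over all $(a,b,c)$ with $0<b-a\le\Lambda$ and $c\notin[a,b]$. If $a$ and $b$ share a block of row $j$, then conditions 1 and 2 show that $j\in J$ for at least
$$K-(\Lambda+1)-K/4\ \ge\ K/4$$
values of $c$. So the left-hand sides add up to at least $KS/4$.

There are at most $K^2\Lambda$ triples $(a,b,c)$. A given pair of columns occurs at most $K$ times as $\{a,b\}$, and at most $4\Lambda\le K$ times as $\{a,c\}$ or $\{b,c\}$. Thus $KS/4\le2K^2\Lambda+6KY$, which gives
$$S\le 8K\sqrt M+24Y.\tag{3}$$

*Lower estimate.* Fix an integer $L$ with $\sum_{d=1}^L1/d\ge68\cdot49$. Suppose for now that
$$Y+Z<2T\qquad\text{and}\qquad T\ge2L\beta .$$

For $1\le d\le L$, consider the terms of $S$ in which $b$ is the $d$-th open site after $a$. Their number $P_d$ satisfies $T/2\le T-d\beta\le P_d\le T$.

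In a given row, any real number lies in at most $d+1$ of the corresponding intervals $[a,b]$. A crossing counted by $Z$ involves two rows and has two first coordinates. The values $\mu_j(a,b)$ of these $P_d$ terms therefore add up to at most $4(d+1)Z\le16dT$.

By the Cauchy–Schwarz inequality, these terms contribute at least
$$\frac{P_d^2}{P_d+16dT}\ \ge\ \frac{T^2/4}{T+16dT}\ \ge\ \frac{T}{68d}$$
to $S$. Summing over $d$ gives $S\ge49T$. Together with (3) and $Y<2T$, this yields $T\le8K\sqrt M$.

We have shown that $Y+Z\ge2T$, or $T<2L\beta$, or $T\le8K\sqrt M$. In each case,
$$Y+Z\ge2T-4L\beta-16K\sqrt M .$$
By (2), we may take $C_0=20L$. ∎

Lemma 7 allows us to double the bound of Theorem 4(a), up to an error term.

**Theorem 8.** *There is an absolute constant $C$ such that, for all $k\ge4$ and $n>2k$,*
$$\operatorname{cr}(GP(n,k))\ \ge\ 2n-C\left(\frac nk+\sqrt{nk}+h(k-h)\right).$$

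*Proof.* By taking $C\ge8$, we may assume that $k\ge5$. Consider an optimal drawing, with $X$ crossings. We may assume that $X\le2n$. Put
$$K=k-1,\qquad M=\left\lfloor\frac{n-k-1}k\right\rfloor,\qquad g=\min\{h,k-h\}.$$
Then $M\ge1$ and $n/k-2\le M\le n/k-1$.

*Choosing the origin.* The *seam* is the tree formed by the rim path $u_{n-k}\dots u_{n-1}$ and its $k$ spokes. Let $X_1$ be the number of crossings on the seam. Let $X_0$ be the number of crossings on the spokes $u_{jk}v_{jk}$ with $0\le j\le M$.

There are $2X\le4n$ incidences between edges and crossings. Over the $n$ cyclic shifts of the indices, the average of $X_0$ is therefore at most $4(M+1)$, and that of $X_1$ is at most $4k$. So we may choose the indices such that
$$X_0+4gX_1\le\frac{4n}k+16gk\le\frac{4n}{k}+32h(k-h).\tag{4}$$

*Closing the rows and columns.* The sites $(a,j)$ with $1\le a\le K$ and $0\le j<M$, sent to the indices $a+jk$, form a copy of $W$. We use Definition 5 for its induced drawing.

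For $0\le j<M$, let $Q_j$ be the cycle formed by the rim path $u_{jk}\dots u_{jk+k}$, the spokes at its ends, and the inner edge $v_{jk}v_{jk+k}$. It contains all rim edges of row $j$.

For $1\le a\le K$, follow the inner edges $v_{a-k},v_a,v_{a+k},\dots$ until the seam is reached again. This walk starts at $v_{n-k+a}$ and ends at $v_{n-k+a'}$, where $a'$ is the remainder of $a-h$ modulo $k$. Close it through the seam to obtain a cycle $L_a$; if $h=0$, it is already closed. The cycle $L_a$ contains all inner edges of column $a$. It is vertex-disjoint from every $Q_j$, because $Mk<n-k$.

*Counting the visible crossings.* If $(a,j)$ is not open, then $Q_j$ and $L_a$ cross, and by Fact 1(a) they cross at least twice. Summed over all $a$ and $j$, the number of crossings between $Q_j$ and $L_a$ is thus at least $2(KM-T)$.

We check how often a single crossing is counted in this sum.

- An edge lies in at most one $Q_j$, except that the spokes defining $X_0$ may lie in two.
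- An inner edge lies in at most one $L_a$.
- An edge of the seam lies in at most $2g$ of the cycles $L_a$. If $h=0$, it lies in none. Otherwise a spoke lies in at most two. A rim edge is used only when exactly one of $a,a'$ belongs to a fixed interval of $\mathbb Z_k$, and such an interval differs from its shift by $h$ in at most $2g$ elements.

Let $R$ be the number of crossings between an edge of some $Q_j$ and an inner edge of some $L_a$. The three observations give
$$2(KM-T)\le R+X_0+4gX_1.\tag{5}$$

*Adding the hidden crossings.* A crossing counted by $Y$ involves no edge of any $Q_j$, and one counted by $Z$ involves no inner edge. Hence $X\ge R+Y+Z$. By (5) and Lemma 7, the terms in $T$ cancel, and
$$X\ \ge\ 2KM-(X_0+4gX_1)-C_0\left(M+\frac BK+K\sqrt M\right).$$

Finally,
$$2KM\ge2n-\frac{2n}k-4k,\qquad \frac BK\le\frac{4n}k,\qquad K\sqrt M\le\sqrt{nk},\qquad k\le\sqrt{nk}.$$
Together with (4) and $M\le n/k$, these prove the theorem. ∎

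## 4 Upper bounds

The matching drawings are simple. We include them for completeness and claim no novelty for them.

**Lemma 9.**

(a) *For $k\ge4$ and $n>2k$, we have $\operatorname{cr}(GP(n,k))\le2n-6n/k+4h(k-h)$.*

(b) *For $m\ge2$, we have $\operatorname{cr}(GP(4m+2,4))\le2m+2$.*

*Proof.* (a) First let $h=0$. Draw the $k$ inner cycles as concentric circles, numbered $0,\dots,k-1$. For $i\equiv a\pmod k$, place $v_i$ on circle $a$, on the ray of angle $2\pi i/n$. Place $u_i$ on the same ray between circles $p$ and $p+1$, where $p$ is the element of $\{1,\dots,k-3\}$ nearest to $a$. Draw the spokes radially, and draw each rim edge within its own sector, with monotone radius.

In each period of $k$ indices, the rim crosses $k-4$ circles outwards and $k-4$ circles inwards. The spokes with $a=0$ and $a=k-1$ cross one circle each. This gives $2k-6$ crossings per period.

If $h\ne0$, start from this drawing for $n+k-h$. Delete the last $k-h$ spokes and suppress their ends. Just before index $0$, insert a sector in which circle $a$ is reconnected to circle $a-h\pmod k$ and the rim passes straight through. This adds at most $h(k-h)+k$ crossings. The total is at most
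$$(2k-6)\frac nk+(2k-6)+k+h(k-h),$$
and $3k-6\le3h(k-h)$.

(b) Draw the rim as a circle. Inside it, place $v_{2t}$ for $0\le t\le2m$ on the ray through $u_{2t}$, on an outer circle if $t$ is even and on an inner circle if $t$ is odd. Let the inner edges follow these circles, exchanging circles once between $t=2m$ and $t=0$. The exchange gives one crossing, and the $m$ spokes with $t$ odd give one each. Drawing the odd indices outside the rim in the same way gives $2(m+1)$ crossings in total. ∎

## 5 Results

Theorem 8 and Lemma 9(a) combine to give our main result.

**Theorem 10.** *There is an absolute constant $C$ such that, for all $k\ge4$ and $n>2k$,*
$$2n-C\left(\frac nk+\sqrt{nk}+h(k-h)\right)\ \le\ \operatorname{cr}(GP(n,k))\ \le\ 2n-\frac{6n}k+4h(k-h).$$
*In particular:*

(a) $2-C/k\le c_k\le2-6/k$;

(b) $\operatorname{cr}(GP(n,k))=(2+o(1))\,n$ *when $k\to\infty$ and $n/k^2\to\infty$;*

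(c) $\operatorname{cr}(GP(mk,k))=(2+o(1))\,mk$ *when $m,k\to\infty$, at any relative rate.*

The form stated in the abstract follows because $\sqrt{nk}\le n/k+k^2$ and $h(k-h)\le k^2$.

For $k=4$, Theorem 4(b) and Lemma 9(a) show that $c_4=1/2$. For even $n$ we obtain the exact value.

**Theorem 11.** *For every even $n\ge32$, we have $\operatorname{cr}(GP(n,4))=2\lceil n/4\rceil$.*

*Proof.* The upper bound is Lemma 9. If $4$ divides $n$, the lower bound is Theorem 4(b).

Let $n\equiv2\pmod4$, and suppose that some drawing has at most $n/2$ crossings. By Theorem 4(b), its rim is an uncrossed simple closed curve. The inner edges of even index form one cycle, and those of odd index form another. Each of these cycles lies, together with its spokes, on one side of the rim.

Suppose that they lie on the same side. The paths $A_i=u_iv_iv_{i+4}u_{i+4}$ and $A_{i+d}$ are vertex-disjoint for $d\in\{1,2,3\}$, and their ends alternate on the rim, so they cross. There are $3n$ such pairs. Each edge lies in at most two of the paths, so each crossing serves at most four pairs. There are then at least $3n/4$ crossings, a contradiction.

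Suppose instead that they lie on opposite sides. Then every crossing is between two edges whose indices have the same parity, and we call the crossing even or odd accordingly. Consider the $8n$ windows from the proof of Theorem 4(b). Each triple in $\{0,1,2,3\}$ contains exactly one pair of equal parity, and any crossing in the band of the window must be between those two columns.

Replacing $i$ by $i+1$ changes the parity of that pair. So $4n$ of the bands contain an even crossing, and the other $4n$ contain an odd one. By (1), there are at least $\lceil n/4\rceil$ crossings of each kind. Since $2\lceil n/4\rceil>n/2$, this is again a contradiction. ∎

## 6 Conclusions

We have determined the leading term of $\operatorname{cr}(GP(n,k))$ for large $k$ and $n\gg k^2$, together with the order of the correction in $k$. The forces of small windows account for one crossing per spoke. Closing the rows and columns raises this to two, once the hidden crossings are recovered.

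Several questions remain. The constant $C$ given by our proof is enormous, since it comes from a harmonic series. For moderate $k\ge7$, the useful bound is therefore $1\le c_k\le2-6/k$, from Theorem 4(a). We do not know whether $c_k=2-6/k$ for any $k\ge5$. For $k=4$ and odd $n\ge31$, we have shown only that the crossing number lies between $n/2$ and $n/2+12$. Finally, Theorem 10 does not determine the leading term when $h(k-h)$ is comparable to $n$.
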